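\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{re}{Remark}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\I}{{\cal I}}
\newcommand{\Pol}{{\cal P}}
\newcommand{\id}{{\rm id}}
\allowdisplaybreaks

\title{Loss of smoothness in Sternberg's linearization theorem:
the exact value for contractions and the order for saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjugacy which linearizes a diffeomorphism is in general less smooth than the
diffeomorphism. In this paper the loss is determined for contractions, in every
finite dimension, for every linear part and for every degree of smoothness.
We prove that all $C^{r+}$ contractions with a given linear part are $C^{s+}$
linearizable if and only if certain resonances are absent and $r\ge s+L(s)$,
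where $L(s)$ is an explicit finite maximum depending only on the moduli of the
eigenvalues. The formula shows that losses accumulate along chains of
eigenvalues. In particular, for $k\ge 2$, exactly $(d-1)(k-1)+2$ derivatives are
needed to guarantee $C^k$ linearization of all non-resonant contractions of
$\mathbb{R}^d$. For every non-resonant saddle we determine, up to an absolute
constant factor, how many derivatives are needed as $s\to\infty$.
\end{abstract}

\parskip 6pt

\section{Introduction}

Let $X=\mathbb{R}^d$, let $F$ be a local diffeomorphism of $X$ with a hyperbolic
fixed point at the origin $O$, and put $\Lambda:=DF(O)$. One calls $F$
{\it $C^s$ linearizable} if some $C^s$ local diffeomorphism $\Phi$ fixing $O$
satisfies
\begin{align}
\Phi\circ F=\Lambda\circ\Phi .
\label{conj}
\end{align}
For $s\ge1$ we may, and always do, assume that $D\Phi(O)=\id$. If $s=k+\sigma$
with $k$ an integer and $0<\sigma<1$, then $C^s$ means the H\"older class
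$C^{k,\sigma}$. We write $C^{s+}$ for the union of the classes
$C^{s+\varepsilon}$, $\varepsilon>0$. For real $r,s\ge 1$ consider the statement
\begin{description}
\item[(P)] Every $C^{r+}$ local diffeomorphism with linear part $\Lambda$ is
$C^{s+}$ linearizable,
\end{description}
and let $N(s)$ be the infimum of those $r$ for which (P) holds. Sternberg
(\cite{St57,St58}) proved that $N(s)<\infty$ if $\Lambda$ is {\it non-resonant},
that is, if its eigenvalues satisfy no relation
\begin{align}
\mu=\mu_1\cdots\mu_l,\qquad l\ge 2.
\label{res}
\end{align}
The difference $N(s)-s$ is the loss of smoothness. The problem of finding the
minimal loss is stated, for example, in the introduction of the paper
\cite{ZZJ} of Zhang, Zhang and Jarczyk, which is our starting point.

Suppose first that $\Lambda$ is a contraction. Denote the distinct moduli of its
eigenvalues by $e^{-a_1},\dots,e^{-a_m}$, where
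\begin{align*}
0<a_1<a_2<\cdots<a_m ,
\end{align*}
and call $a_1,\dots,a_m$ the {\it rates}. Results are available at the two ends
of the scale of smoothness. At the upper end, there is no loss for non-resonant
$C^r$ contractions with $r>a_m/a_1$ (\cite{St57}). At the lower end, Hartman
(\cite{Ha}) showed that $C^{1,1}$ contractions are $C^{1+}$ linearizable. His
theorem was carried over to Banach spaces in \cite{El,RS,ZZJ} and to
$C^{1,\alpha}$ mappings in \cite{Ne,LZZ}. Sharp results are known in the plane:
see Stowe \cite{Sto} for $C^r$ mappings, Zhang and Zhang \cite{ZZ11,ZZ14} for
$C^{1,\alpha}$ mappings, and Tong and Li \cite{TL} for general moduli of
continuity of $DF$. The exponent obtained in \cite{ZZJ} was shown there to be
sharp in the plane, and sharpness in general was left as a conjecture. For
resonant $C^\infty$ or analytic systems, sufficient conditions for finitely
smooth linearization were given by Kondratiev and Samovol (\cite{KS}, see also
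Samovol's condition $S(k)$ in \cite{BK}) and by Kogelbauer and de la Llave
(\cite{KL}).

Less is known for saddles in dimension $d\ge3$. Concerning $C^1$ and
$C^{1,\beta}$ linearization we refer to \cite{Be,ZZJ,Ne,ZLZ}. For large $s$, the
classical upper estimates of $N(s)$ (\cite{Be,Se,BK}) grow like $s$ times the
ratios of the largest to the smallest rates in the stable and the unstable
spectra.

In this paper we find $N(s)$ for all contractions and all $s\ge1$. An
{\it $s$-chain from} a real number $b$ is a sequence of indices
$m\ge j_0\ge j_1\ge\cdots\ge j_n\ge1$, $n\ge0$, such that the numbers
$b_0:=b$, $b_{p+1}:=b_p-a_{j_p}$ satisfy
\begin{align}
b_p\le s\,a_{j_p}\quad(p=0,\dots,n)\qquad{\rm and}\qquad b_n>s\,a_1 .
\label{chain}
\end{align}
Its {\it length} is $n+(b_n-sa_1)/a_{j_n}$. Thus one descends from $b$ to $sa_1$
by steps equal to rates, a step $a_j$ being allowed only from heights at most
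$sa_j$, and the last stretch is counted proportionally. Put
\begin{align}
L(s):=\mbox{the greatest length of an $s$-chain from one of } a_1,\dots,a_m,
\label{L}
\end{align}
with $L(s):=0$ if there is no such chain. Next, if $\gamma_j$ of the factors on
the right of (\ref{res}) have modulus $e^{-a_j}$, we call the resonance
{\it $s$-essential} when
\begin{align}
\gamma_1a_1+\cdots+\gamma_ja_j\le s\,a_j,\qquad \forall j=1,\dots,m,
\label{ess}
\end{align}
that is, when Samovol's condition fails. Theorem \ref{thm-main} says that
{\it {\rm (P)} holds if and only if there is no $s$-essential resonance and
$r\ge s+L(s)$}. Complex eigenvalues and Jordan blocks are allowed. Chains with
several different indices occur only when $d\ge4$, and they make the loss grow
linearly with the dimension (Corollary \ref{cor-dim}). For non-resonant saddles,
Theorem \ref{thm-saddle} shows that $N(s)/s$ is comparable, for large $s$, with
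the number of dyadic scales occupied by the relevant rates. This number is at
most logarithmic in the ratios mentioned above. We do not obtain the exact value
of $N(s)$ for saddles.

The proof for contractions has three steps. As in the parameterization method
(\cite{CFL}) we look for $\Phi^{-1}=\id+h$, which leads to the equation
$h\circ\Lambda-\Lambda h=f\circ(\id+h)$ with $f:=F-\Lambda$. First, we construct
an algebra of $C^s$ mappings which have partial expansions in the fast
variables, and show that composition with $f$ preserves it at the cost of only
$L(s)$ extra derivatives. Second, we solve the linear equation in this algebra
with no loss at all. Here we use the classical forward and backward series and,
as in \cite{Ha,Be}, treat one spectral subspace at a time. Third, we show that
the same reduction applies to every smooth solution, so that an obstruction in
two variables can be lifted along any chain. The algebra and this lifting are
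the new ingredients.

Section 2 contains notation and tools. The three steps are carried out in
Sections 3, 4 and 5, and are combined in Section 6. Saddles are discussed in
Section 7.

\section{Preliminaries}

In Sections 2--6, $\Lambda={\rm diag}(\Lambda_1,\dots,\Lambda_m)$ is a
contraction of $X=X_1\times\cdots\times X_m$, and the eigenvalues of $\Lambda_j$
have modulus $e^{-a_j}$. Put $Y_j:=X_1\times\cdots\times X_j$ and $Y_0:=\{O\}$,
and write points of $Y_j$ as $(x',x_j)$ with $x'\in Y_{j-1}$. Restrictions of
$\Lambda$ to these subspaces are again denoted by $\Lambda$. For a small
$\delta>0$ put $\alpha_j:=a_j-\delta$, and choose a Euclidean norm for which the
$X_j$ are orthogonal and $\|\Lambda_j\|\le e^{-\alpha_j}$. Let $U_j\subset Y_j$
be the product of the closed unit balls of $X_1,\dots,X_j$. The letter $C$
denotes various positive constants.

Let $\ell_j(s,b)$ be the greatest length of an $s$-chain from $b$ with
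$j_0\le j$, or $0$ if there is none. It vanishes unless $sa_1<b\le sa_j$. In
that case, counting the occurrences of the index $j$, we get
\begin{align}
\ell_j(s,b)=\max\Big\{\lambda,\ \max_{0\le k<\lambda}
\big(k+\ell_{j-1}(s,b-ka_j)\big)\Big\},\qquad \lambda:=\frac{b-sa_1}{a_j}.
\label{rec}
\end{align}

We write $\|\cdot\|_0$ for the supremum norm and $\|\cdot\|_\rho$ for the
$C^{k,\sigma}$ norm, where $\rho=k+\sigma$ and $0<\sigma\le1$. A $C^\rho$
mapping is {\it flat} if its derivatives of order less than $\rho$ vanish at
$O$. For a flat $h$ and a linear $A$ which has norm at most $1$ and preserves
the domain, Taylor's formula gives
\begin{align}
\|h\circ A\|_\rho\le C\|A\|^\rho\|h\|_\rho .
\label{flat}
\end{align}
With $\Delta_vh(x):=h(x+v)-h(x)$, we also have
$|\Delta_v^Ph|\le C|v|^\rho\|h\|_\rho$ for integers $P\ge\rho$.

Until Section 7, mappings take values in finite-dimensional spaces $V$. For a
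given $j$, let $V_k$ be the space of $V$-valued homogeneous polynomials
$v\mapsto Q[v]$ of degree $k$ on $X_j$. If ${\cal F}$ is a class of mappings on
$Y_{j-1}$, then $x_j^k{\cal F}$ denotes the class of mappings $g(x')[x_j]$,
where $g\in{\cal F}$ has values in $V_k$. For a multi-index $\gamma$, let
$\Pol_\gamma$ be the space of polynomials which are homogeneous of degree
$\gamma_j$ in each $x_j$.

We say that a linear operator $M$ on $V$ has {\it rate} $b$ if all its
eigenvalues have modulus $e^{-b}$. We put
\begin{align*}
T_Mh:=h\circ\Lambda-Mh .
\end{align*}
The operator $M_k$ on $V_k$ given by $(M_kQ)[v]:=MQ[\Lambda_j^{-1}v]$ has rate
$b-ka_j$, and
\begin{align}
T_M\big(g(x')[x_j]\big)=(T_{M_k}g)(x')[\Lambda_jx_j].
\label{red}
\end{align}
The eigenvalues of $T_M$ on $\Pol_\gamma$ are the numbers
$\mu_1\cdots\mu_l-\mu$, where $\mu$ is an eigenvalue of $M$ and, for each $j$,
exactly $\gamma_j$ of the factors are eigenvalues of $\Lambda_j$.

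We use two cases of Whitney's extension theorem (\cite[Chapter VI]{Ste}), for
non-integer $\rho$.
\begin{description}
\item[(W1)] There is a bounded linear operator $h\mapsto\tilde h$ which extends
$C^\rho$ mappings on $U_j$ to compactly supported $C^\rho$ mappings on $Y_j$.
The same formula works for mappings into a Banach space.
\item[(W2)] If $k<\rho$ and $g$ is a $C^{\rho-k}$ mapping into $V_k$, then there
is a $C^\rho$ mapping $f(x',x_j)$ whose Taylor polynomial in $x_j$ at $x_j=0$,
of degree $\lfloor\rho\rfloor$, is $g(x')[x_j]$. If $g$ is flat, then so is $f$.
\end{description}
The next lemma is the Kakutani--Fan--Glicksberg theorem (\cite{Gl}).

\begin{lm}
Let ${\cal K}$ be a nonempty compact convex subset of a Banach space. Every
set-valued mapping of ${\cal K}$ into itself with closed graph and nonempty
convex values has a fixed point.
\label{lm-fix}
\end{lm}

Finally, we need an estimate of a Taylor remainder in H\"older norms. Estimates
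of this kind are studied in \cite{LO}, and we prove the form that we use.

\begin{lm}
Let $s>1$ be a non-integer and let $\lambda,c>0$. Suppose that
$\|u\|_s,\|w\|_s\le c$ on $U_j$ and that $\|G\|_{s+\lambda}\le1$ on the ball of
radius $2c$. Then
\begin{align*}
W:=G(u+w)-\sum_{0\le q<\lambda}\frac1{q!}D^qG(u)w^q
\end{align*}
satisfies $\|W\|_s\le C\|w\|_s^\lambda$. If $\lambda\le1$, then moreover
$\|W\|_s\le C(\|w\|_0^\lambda+\|w\|_s)$.
\label{lm-tay}
\end{lm}

{\bf Proof}. Let $\lambda\le1$. It suffices to prove the second inequality. Put
$\sigma:=s-\lfloor s\rfloor$. A derivative of $G(u+w)$ of order at most
$\lfloor s\rfloor$ is a sum of terms in which $J(u+w)$, with $J=D^qG$ and
$q\le\lfloor s\rfloor$, is applied to derivatives of $u+w$. Replacing these by
derivatives of $u$ changes the term by $O(\|w\|_s)$ in the $C^\sigma$ norm. So
we only have to estimate $\|J(u+w)-J(u)\|_\sigma$, where
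$\|J\|_{\sigma+\lambda}\le C$.

The supremum norm is at most $C\|w\|_0^\lambda$. Let $u,w$ and $\bar u,\bar w$
now denote the values at two points $x$ and $\bar x$. Then
\begin{align*}
|J(u+w)-J(u)-J(\bar u+w)+J(\bar u)|\le C|u-\bar u|^\sigma|w|^\lambda
\le C|x-\bar x|^\sigma\|w\|_0^\lambda .
\end{align*}
Indeed, if $\sigma+\lambda\le1$, the left side is at most
$C\min\{|u-\bar u|,|w|\}^{\sigma+\lambda}$. Otherwise it is bounded by both
$C|u-\bar u|\,|w|^{\sigma+\lambda-1}$ and $C|w|\,|u-\bar u|^{\sigma+\lambda-1}$,
and we take a weighted geometric mean. The remaining difference
$|J(\bar u+w)-J(\bar u+\bar w)|$ is at most
$C|w-\bar w|^{\sigma+\lambda}\le C\|w\|_0^\lambda|x-\bar x|^\sigma$ in the first
case, and at most $C\|w\|_s|x-\bar x|$ in the second.

If $\lambda>1$, put $l:=\lceil\lambda\rceil-1$. Then
\begin{align*}
W=\int_0^1\frac{(1-t)^{l-1}}{(l-1)!}\big(D^lG(u+tw)-D^lG(u)\big)w^l\,dt ,
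\end{align*}
and the case already proved gives
$\|W\|_s\le C\|w\|_s^{\lambda-l}\|w\|_s^l$. \qquad$\Box$

\section{An algebra of $C^s$ mappings}

In this section and the next, $s>1$ is not an integer, and $\delta$ is so small
that $\lceil s\rceil\alpha_j>sa_j$ for all $j$. For $\beta\ge0$ let
$\I_j(\beta)$ be the Banach space of mappings $R\in C^s(U_j)$ with finite norm
\begin{align*}
\|R\|_{\I_j(\beta)}:=\sup_{n\ge0}e^{\beta n}\|R\circ\Lambda^n\|_s .
\end{align*}
These spaces decrease as $\beta$ grows, and $\I_j(0)=C^s(U_j)$. The definition
and (\ref{flat}) give the following facts, with the corresponding bounds for
norms.
\begin{description}
\item[(I1)] The product of an element of $\I_j(\beta)$ and a $C^s$ mapping lies
in $\I_j(\beta)$.
\item[(I2)] $x_j^k\,\I_{j-1}(\beta)\subset\I_j(\beta+k\alpha_j)$.
\item[(I3)] Flat $C^s$ mappings lie in $\I_j(s\alpha_1)$.
\end{description}
Here and below, a product is taken with respect to any bilinear mapping of the
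spaces of values.

A {\it weight set} is a finite set $B\subset[0,\infty)$ containing $0$. Given
$j\ge1$ and $B$, put
\begin{align}
\begin{array}{l}
\beta:=\max\{t\in B:\ t<sa_j\},\\[1mm]
B_k:=\{(t-i\alpha_j)_+:\ t\in B,\ t<sa_j,\ i=k,k+1,\dots\},
\end{array}
\label{Bk}
\end{align}
where $t_+:=\max\{t,0\}$. Then $B_0\supset B_1\supset\cdots$ are weight sets,
and $\max B_k=(\beta-k\alpha_j)_+$. Let $\A_0(B)$ be the space of constants, and
define recursively
\begin{align}
\A_j(B):=\I_j(\beta)+\sum_{0\le k<s}x_j^k\,\A_{j-1}(B_k)\ \subset\ C^s(U_j).
\label{A}
\end{align}
The sum is not direct. The norm of an element is the infimum, over its
representations, of the sum of the norms of the terms. This makes $\A_j(B)$ a
Banach space. By induction and the Arzel\`a--Ascoli theorem, applied to each
term, its closed unit ball is compact in $C^1(U_j)$. Composition with $\Lambda$
is bounded on each summand. For $k>s$ we have $k\alpha_j>\beta$, so that by (I2)
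\begin{align}
x_j^k\,C^s(U_{j-1})\subset\I_j(\beta),\qquad\forall k>s .
\label{high}
\end{align}

\begin{lm}
If $B\subset B'$, then $\A_j(B')\subset\A_j(B)$ continuously. The space
$\A_j(B)$ contains all polynomials, and multiplication is bounded on it. If
$\beta\le s\alpha_1$, then $\A_j(B)=C^s(U_j)$ with equivalent norms.
\label{lm-alg}
\end{lm}

{\bf Proof}. We use induction on $j$. The first assertion follows from
(\ref{Bk}), and the one on polynomials from (\ref{high}). Both $\A_{j-1}(B_k)$
and $\A_{j-1}(B_l)$ are contained in $\A_{j-1}(B_{k+l})$. Hence the product of
the summands of degrees $k$ and $l$ in (\ref{A}) lies in
$x_j^{k+l}\A_{j-1}(B_{k+l})$. Together with (I1) and (\ref{high}), this proves
the assertion on products. The last assertion follows from (I3) after
subtracting the Taylor polynomial at $O$. \qquad$\Box$

To measure the cost of composition we perturb the notion of a chain. A
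{\it perturbed chain} from $t_0$ is a sequence $j_0\ge\cdots\ge j_n$ such that
the numbers $t_{p+1}:=t_p-\alpha_{j_p}$ satisfy $t_p<sa_{j_p}$ for $p\le n$ and
$t_n>s\alpha_1$. Its length is $n+(t_n-s\alpha_1)/\alpha_{j_n}$. Let
$\ell_j^\delta(B)$ be the greatest length of a perturbed chain with $t_0\in B$
and $j_0\le j$, or $0$ if there is none. If $\beta>s\alpha_1$, then
\begin{align}
\lambda:=\frac{\beta-s\alpha_1}{\alpha_j}\le\ell_j^\delta(B)
\qquad{\rm and}\qquad
q+\ell_{j-1}^\delta(B_q)\le\ell_j^\delta(B)\quad(0\le q<\lambda).
\label{cost}
\end{align}
The first inequality comes from the one-term chain $j_0=j$ from $\beta$. For the
second, a chain from $t-i\alpha_j\in B_q$ can be preceded by $i\ge q$ copies of
$j$. If there is no chain from $B_q$, we use $q<\lambda$.

\begin{lm}
Let $\rho>s+\ell_j^\delta(B)$. For every $c>0$ there is $C>0$ such that
\begin{align*}
\|G\circ K\|_{\A_j(B)}\le C\|G\|_\rho\qquad\mbox{whenever}\quad
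\|K\|_{\A_j(B)}\le c,
\end{align*}
where $\|G\|_\rho$ is taken on the ball of radius $C$.
\label{lm-comp}
\end{lm}

{\bf Proof}. We use induction on $j$, the case $j=0$ being trivial. If
$\beta\le s\alpha_1$, then $\A_j(B)=C^s(U_j)$ and the chain rule applies, since
$s>1$. So let $\beta>s\alpha_1$, let $\lambda$ be as in (\ref{cost}), and assume
that $\|G\|_\rho\le1$. Write
\begin{align*}
K=K_0(x')+H,\qquad H=\sum_{1\le k<s}K_k(x')[x_j]+R,
\end{align*}
with $K_k\in\A_{j-1}(B_k)$ and $R\in\I_j(\beta)$ of bounded norms. Since
$R(\cdot,0)\in\I_{j-1}(\beta)\subset\A_{j-1}(B_0)$, we can move this mapping
from $R$ to $K_0$. Thus we may assume that $H(x',0)=0$.

Let $y_0:=K(O)$. The contribution of the Taylor polynomial of $G$ at $y_0$, of
degree less than $s+\lambda$, is controlled by Lemma \ref{lm-alg}. So we may
also assume that this polynomial vanishes. Now expand
\begin{align*}
G\circ K=\sum_{0\le q<\lambda}\frac1{q!}(D^qG\circ K_0)H^q+W .
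\end{align*}
By (\ref{cost}) we have $\rho-q>s+\ell_{j-1}^\delta(B_q)$, and
$K_0\in\A_{j-1}(B_q)$. The inductive hypothesis therefore bounds $D^qG\circ K_0$
in $\A_{j-1}(B_q)$. When $H^q$ is multiplied out, a term containing $R$ lies in
$\I_j(\beta)$. Every other term has some degree $k\ge q$ in $x_j$ and lies in
$x_j^k\A_{j-1}(B_k)$, by Lemma \ref{lm-alg}. Hence the sum over $q$ is bounded
in $\A_j(B)$.

It remains to bound $W$ in $\I_j(\beta)$. Fix $n\ge0$ and put
$\eta:=e^{-\alpha_1n}$ and $\zeta:=e^{-\alpha_jn}$. Then $\zeta\le\eta\le1$ and
$e^{-\beta n}=\eta^s\zeta^\lambda$. The mapping $W\circ\Lambda^n$ is the
remainder of Lemma \ref{lm-tay} for
\begin{align*}
\tilde G(y):=G(y_0+\eta y),\qquad
u:=\eta^{-1}(K_0\circ\Lambda^n-y_0),\qquad w:=\eta^{-1}H\circ\Lambda^n .
\end{align*}
Since $K_0-y_0$ and $H$ vanish at $O$ and $s>1$, we have $\|u\|_s,\|w\|_s\le C$.
By (\ref{flat}), the equality $H(x',0)=0$ and (I2),
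\begin{align*}
\|\tilde G\|_{s+\lambda}\le C\eta^{s+\lambda},\qquad
\|w\|_0\le C\frac\zeta\eta,\qquad
\|w\|_s\le C\,\frac{\zeta+e^{-\beta n}}{\eta}.
\end{align*}
If $\lambda>1$, then $e^{-\beta n}\le\zeta$, and Lemma \ref{lm-tay} gives
$\|W\circ\Lambda^n\|_s\le C\eta^{s+\lambda}(\zeta/\eta)^\lambda=Ce^{-\beta n}$.
If $\lambda\le1$, it gives
\begin{align*}
\|W\circ\Lambda^n\|_s\le C\eta^{s+\lambda}
\Big\{\Big(\frac\zeta\eta\Big)^\lambda+\frac\zeta\eta
+\frac{e^{-\beta n}}\eta\Big\}\le Ce^{-\beta n}.\qquad\Box
\end{align*}

\section{$C^s$ solutions of the linear equation}

We now solve $T_Mh=f$ in the spaces just constructed.

\begin{lm}
Let $M$ have rate $b$. Then $T_M$ maps $\I_j(\beta)$ onto itself if $b<\beta$,
and also if $\beta\le sa_j<b$.
\label{lm-ser}
\end{lm}

{\bf Proof}. We have
$\|f\circ\Lambda^n\|_{\I_j(\beta)}\le e^{-\beta n}\|f\|_{\I_j(\beta)}$ for
$n\ge0$. So in the first case $h:=-\sum_{n\ge0}M^{-n-1}f\circ\Lambda^n$
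converges in $\I_j(\beta)$, and $T_Mh=f$.

In the second case let $\tilde f$ be given by (W1), with
$\|f\|_{\I_j(\beta)}=1$, and let $\varepsilon>0$. On $U_j$, the norm
$\|\tilde f\circ\Lambda^{i-n}\|_s$ is at most $e^{-\beta(i-n)}$ for $i\ge n$,
and at most $Ce^{(sa_j+\varepsilon)(n-i)}$ for $i<n$. Since $\beta\le sa_j$, it
follows that
\begin{align}
\|\tilde f\circ\Lambda^{-n}\|_{\I_j(\beta)}\le
Ce^{(sa_j+\varepsilon)n}\|f\|_{\I_j(\beta)},\qquad\forall n\ge0 .
\label{out}
\end{align}
Hence $h:=\sum_{n\ge0}M^n\tilde f\circ\Lambda^{-n-1}$ converges in
$\I_j(\beta)$, and $T_Mh=f$. \qquad$\Box$

The next lemma is the reason why a chain cannot be continued from a height above
$sa_j$. We put $a_0:=0$.

\begin{lm}
Let $B$ be any weight set and let $M$ have rate $b>sa_j+js\delta$. Then $T_M$
maps $\A_j(B)$ onto itself.
\label{lm-fast}
\end{lm}

{\bf Proof}. For $j=0$ we have $b>0$, so $T_M=\id-M$ is invertible. For $j\ge1$
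we prove the lemma by induction, together with the implication
\begin{align}
b>\beta+js\delta\quad\Longrightarrow\quad
\A_j(B)=T_M\A_j(B)+\I_j(\beta).
\label{mod}
\end{align}
By Lemma \ref{lm-ser}, (\ref{mod}) implies the lemma for the same $j$.

To prove (\ref{mod}), consider a summand $x_j^k\A_{j-1}(B_k)$ of (\ref{A}) and
put $\beta':=\beta-k\alpha_j$. If $\beta'\le0$, the summand lies in
$\I_j(\beta)$ by (I2). Otherwise $\beta'=\max B_k$, and since $k<s$ the rate of
$M_k$ satisfies
\begin{align*}
b-ka_j>\beta'+(j-1)s\delta .
\end{align*}
If $\beta'\ge sa_{j-1}$, then $T_{M_k}$ is onto $\A_{j-1}(B_k)$ by the lemma for
$j-1$. If $\beta'<sa_{j-1}$, then $j\ge2$, and $\beta'$ is the number attached
by (\ref{Bk}) to $j-1$ and $B_k$. So $T_{M_k}$ is onto modulo
$\I_{j-1}(\beta')$, by (\ref{mod}) for $j-1$. In both cases we conclude by
(\ref{red}), because $x_j^k\I_{j-1}(\beta')\subset\I_j(\beta)$. \qquad$\Box$

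Write $\gamma\cdot a:=\sum_j\gamma_ja_j$. We call a non-integer $s>1$
{\it regular} if
\begin{align*}
sa_j\ne a_i-\gamma\cdot a\qquad\mbox{for all $i,j\ge1$ and all multi-indices }
\gamma .
\end{align*}
This condition excludes only finitely many values.

\begin{lm}
Suppose that $s$ is regular and that $\Lambda$ has no $s$-essential resonance.
Let $B:=\{0,a_1+\delta,\dots,a_m+\delta\}$, and let $\A^0$ be the space of
$X$-valued $h\in\A_m(B)$ with $h(O)=0$ and $Dh(O)=0$. If $\delta$ is small
enough, then $T_\Lambda:h\mapsto h\circ\Lambda-\Lambda h$ maps $\A^0$ onto
itself.
\label{lm-onto}
\end{lm}

{\bf Proof}. Consider the component with values in $X_i$, and unfold the
definition (\ref{A}) for $j=m,m-1,\dots$. Suppose that we have passed
successively to the summands of degrees $\gamma_m,\dots,\gamma_{j+1}<s$, and put
the other entries of $\gamma$ equal to $0$. By (\ref{red}) we then face an
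operator $T_M$ on a space $\A_j(B')$, where $M$ has rate
\begin{align*}
b:=a_i-\gamma\cdot a .
\end{align*}
We keep as an inductive assumption that $B'$ contains the number
$t:=(a_i+\delta-\gamma\cdot\alpha)_+$, which is true for $j=m$. Note that
$b<t\le b_++(1+ms)\delta$. Only finitely many $\gamma$ occur, so one choice of
$\delta$ will serve for all of them.

Let $j\ge1$. If $b>sa_j$, then for small $\delta$ Lemma \ref{lm-fast} shows that
$T_M$ is onto, and we stop. Otherwise $b<sa_j$, because $s$ is regular, and so
$t<sa_j$ for small $\delta$. The number $\beta$ attached to $B'$ then satisfies
$\beta\ge t>b$, and $T_M$ is onto $\I_j(\beta)$ by Lemma \ref{lm-ser}. Since
$(t-k\alpha_j)_+\in B'_k$, we can continue with each of the other summands.

If we reach $j=0$, we are left with $T_{\Lambda_i}$ on $\Pol_\gamma$. Suppose
that it is singular. Then $\gamma\cdot a=a_i$, and the inequalities $b<sa_j$ met
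on the way give (\ref{ess}). As there is no $s$-essential resonance,
$\Pol_\gamma$ consists of linear mappings.

Thus every $f\in\A^0$ can be written as $T_\Lambda h+A$ with $h\in\A_m(B)$ and
$A$ linear. Let $h_1$ be the Taylor polynomial of $h$ of degree $1$. Comparing
$1$-jets at $O$ gives $T_\Lambda h_1+A=0$. Hence $f=T_\Lambda(h-h_1)$, where
$h-h_1\in\A^0$. \qquad$\Box$

\section{Obstructions to smooth solutions}

In this section $s\ge1$ is arbitrary, and solutions are understood as germs at
$O$. When a solution is of class $C^{s+}$, we let $s'\in(s,s+1)$ be a
non-integer, as close to $s$ as needed, such that the solution is $C^{s'}$.

\begin{lm}
Let $M$ have rate $b\le sa_j$ and let $g$ map $Y_{j-1}$ into $V_k$. If the
equation $T_Mh=g(x')[\Lambda_jx_j]$ has a $C^{s+}$ solution on $Y_j$, then
$T_{M_k}h_k=g$ has a $C^{s+}$ solution on $Y_{j-1}$.
\label{lm-desc}
\end{lm}

{\bf Proof}. Take an integer $P>\max\{k,s'\}$ and a small $v\in X_j$. The
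operator $\Delta_v^P$ annihilates the right side, so
$(\Delta_{\Lambda v}^Ph)(\Lambda x)=M\Delta_v^Ph(x)$. Since $b<s'a_j$, iteration
gives
\begin{align*}
|\Delta_v^Ph(x)|\le C\|M^{-n}\|\,|\Lambda^nv|^{s'}\to0\qquad(n\to\infty).
\end{align*}
Hence $h$ is a polynomial in $x_j$ of degree less than $P$. Its coefficients are
linear combinations of finitely many mappings $h(\cdot,v)$, so they are
$C^{s'}$. By (\ref{red}), the coefficient of degree $k$ is the required
solution. \qquad$\Box$

The basic obstruction involves only two rates. Like the planar examples of
\cite{ZZ11}, it is obtained by cutting off the nonlinearity outside a cone.

\begin{lm}
Let $j\ge2$, let $M$ have rate $b\le sa_j$, and let $\rho$ be a non-integer with
$1<\rho<s+(b-sa_1)/a_j$. Then there is a flat $C^\rho$ function $\varphi\ge0$ on
$X_1\times X_j$ such that no $C^{s+}$ mapping $h$ satisfies
\begin{align}
\varphi/2\le|T_Mh|\le2\varphi\qquad\mbox{near } O .
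\label{two}
\end{align}
\label{lm-base}
\end{lm}

{\bf Proof}. Fix unit vectors $u\in X_1$, $v\in X_j$ and an integer $P>s+1$. Let
$\Gamma$ consist of the points
\begin{align*}
z_{pq}:=(1+p\theta)u+(1+q\theta)v,\qquad 0\le p,q\le P,
\end{align*}
where $\theta>0$ is so small that $\Lambda^n\Gamma\cap\Gamma=\emptyset$ for
$n\ne0$. Since $a_j>a_1$, the set
$\Omega:=\bigcup_{n\in\mathbb{Z}}\Lambda^n\Gamma$ has only finitely many points
in the cone $\{|x_1|/2<|x_j|<2|x_1|\}$. Choose a $C^\infty$ function $\psi\ge0$
with $\psi(z_{00})=1$, whose support $S$ is a compact subset of the cone and
contains no other point of $\Omega$. Then choose $t\in(0,1)$ so small that the
sets $t^iS$, $i\in\mathbb{Z}$, are pairwise disjoint and miss $\Omega$ for
$i\ne0$. The function
\begin{align*}
\varphi(x):=\sum_{i\ge0}t^{\rho i}\psi(t^{-i}x)
\end{align*}
is $C^\rho$ and flat. For $\varepsilon=t^i$ it vanishes on $\varepsilon\Omega$,
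except at $\varepsilon z_{00}$, where it equals $\varepsilon^\rho$.

Suppose that $h\in C^{s'}$ satisfies (\ref{two}). Fix $a>a_j$ and put
$n_\varepsilon:=\lfloor a^{-1}\log(1/\varepsilon)\rfloor$. For small
$\varepsilon=t^i$, all the sets $\varepsilon\Lambda^n\Gamma$ with
$n\ge-n_\varepsilon$ are close to $O$. For these $n$ define
\begin{align*}
D_n:=\sum_{p,q=0}^P(-1)^{p+q}\binom Pp\binom Pq\,
h(\varepsilon\Lambda^nz_{pq}).
\end{align*}
This is a difference of order $P$ in each of the directions $\Lambda^nu$ and
$\Lambda^nv$. Therefore
\begin{align}
|D_n|\le C\varepsilon^{s'}\min\{|\Lambda^nu|,|\Lambda^nv|\}^{s'} .
\label{Dn}
\end{align}
By (\ref{two}), $D_{n+1}=MD_n$ for $n\ne0$, whereas
$|D_1-MD_0|\ge\varepsilon^\rho/2$.

Letting $n\to\infty$ in $D_1=M^{1-n}D_n$, and using (\ref{Dn}) with $v$ and
$b<s'a_j$, we get $D_1=0$. On the other hand,
$D_0=M^{n_\varepsilon}D_{-n_\varepsilon}$, so (\ref{Dn}) with $u$ gives, as
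$\varepsilon\to0$,
\begin{align*}
\varepsilon^\rho\le C|D_0|\le\varepsilon^{\,s'+(b-s'a_1)/a-o(1)} .
\end{align*}
Thus $\rho\ge s'+(b-s'a_1)/a$. This is false when $a$ and $s'$ are close to
$a_j$ and $s$. \qquad$\Box$

We now lift this obstruction along a chain.

\begin{lm}
Let $M$ have rate $b$ on $V\ne\{0\}$, and let $\rho$ be a non-integer with
$s<\rho<s+\ell_j(s,b)$. Then there is a flat $C^\rho$ mapping $f:Y_j\to V$ such
that $T_Mh=f$ has no $C^{s+}$ solution.
\label{lm-obs}
\end{lm}

{\bf Proof}. We use induction on $j$. Since $\ell_j(s,b)>0$, we have
$sa_1<b\le sa_j$, and in particular $j\ge2$. Put $\lambda:=(b-sa_1)/a_j$.
Increasing $\rho$ slightly, we may assume that $\rho\ne s+\lambda$. If
$\rho<s+\lambda$, take $f:=\varphi(x_1,x_j)e$ with a unit vector $e\in V$, and
apply Lemma \ref{lm-base} to the restriction of $h$ to $X_1\times X_j$.

Let $\rho>s+\lambda$. By (\ref{rec}) there is an integer $k$, $0\le k<\lambda$,
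such that
\begin{align*}
s<\rho-k<s+\ell_{j-1}(s,b-ka_j).
\end{align*}
By induction there is a flat $C^{\rho-k}$ mapping $g:Y_{j-1}\to V_k$ for which
$T_{M_k}h_k=g$ has no $C^{s+}$ solution. By (W2), choose a flat $C^\rho$ mapping
$f$ whose Taylor polynomial in $x_j$ is $g(x')[\Lambda_jx_j]$, and put
$R:=f-g(x')[\Lambda_jx_j]$.

Suppose that $T_Mh=f$ with $h\in C^{s'}$. Since $\rho>s+\lambda$, we can take
$s'-s$ and $\delta$ so small that
\begin{align*}
k<\rho-s'\qquad{\rm and}\qquad
\beta:=s'\alpha_1+(\rho-s')\alpha_j>b .
\end{align*}
Let $\eta:=e^{-\alpha_1n}$ and $\zeta:=e^{-\alpha_jn}$. Apply Lemma \ref{lm-tay},
with exponents $s'$ and $\rho-s'$, to $G:=f(\eta\,\cdot)$,
$u:=\eta^{-1}\Lambda^nx'$ and $w:=\eta^{-1}\Lambda^nx_j$. Together with
(\ref{flat}), it yields
\begin{align*}
\|R\circ\Lambda^n\|_{s'}\le C\eta^\rho(\zeta/\eta)^{\rho-s'}=Ce^{-\beta n}.
\end{align*}
By Lemma \ref{lm-ser}, $R=T_Mh_R$ for some $h_R\in C^{s'}$. Then
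$T_M(h-h_R)=g(x')[\Lambda_jx_j]$, and Lemma \ref{lm-desc} contradicts the choice
of $g$. \qquad$\Box$

\section{Main results}

\begin{thm}
Let $\Lambda$ be an invertible linear mapping of $\mathbb{R}^d$ with all
eigenvalues inside the unit circle, let $r,s\ge1$ be real, and let $L(s)$ be
given by {\rm (\ref{chain})--(\ref{L})}. Then every $C^{r+}$ local diffeomorphism
$F$ with $F(O)=O$ and $DF(O)=\Lambda$ is $C^{s+}$ linearizable if and only if
$\Lambda$ has no $s$-essential resonance and
\begin{align*}
r\ge s+L(s).
\end{align*}
\label{thm-main}
\end{thm}

{\bf Proof}. {\it Sufficiency.} The set of positive numbers
$(a_i-\gamma\cdot a)/a_j$ is finite. Hence every $s'>s$ close enough to $s$ is
regular, and has the same chains from $a_1,\dots,a_m$ and the same essential
resonances as $s$. In particular $L(s')\to L(s)$ as $s'$ decreases to $s$.
Replacing $s$ by $s'$, we may assume that $s$ is regular and that $F\in C^\rho$
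with a non-integer $\rho>s+L(s)$. We have to find a $C^s$ linearization.

Let $B$ and $\A^0$ be as in Lemma \ref{lm-onto}. Since $s$ is regular, for small
$\delta$ the perturbed chains from $a_i+\delta$ are exactly the $s$-chains from
$a_i$, and their lengths differ by $O(\delta)$. Fix $\delta$ so small that
Lemma \ref{lm-onto} applies and $\rho>s+\ell_m^\delta(B)$.

Let $f:=F-\Lambda$. After conjugation by a dilation, $\|f\|_\rho$ is as small as
we wish on any prescribed ball. The closed unit ball ${\cal K}$ of $\A^0$ is
convex, and compact in $C^1(U_m)$. For $h\in{\cal K}$, Lemma \ref{lm-comp} shows
that $f\circ(\id+h)$ belongs to $\A^0$ and has norm at most $C\|f\|_\rho$. By
Lemma \ref{lm-onto} and the open mapping theorem, the convex set
\begin{align*}
{\cal S}(h):=\{\bar h\in{\cal K}:\ T_\Lambda\bar h=f\circ(\id+h)\}
\end{align*}
is nonempty for all $h\in{\cal K}$ once $\|f\|_\rho$ is small. The graph of
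${\cal S}$ is closed, because the equation passes to uniform limits. By
Lemma \ref{lm-fix} there is $h\in{\cal S}(h)$. Then $K:=\id+h$ is a $C^s$ local
diffeomorphism with $K\circ\Lambda=F\circ K$, and $\Phi:=K^{-1}$ solves
(\ref{conj}).

{\it Necessity.} We begin with an observation. Suppose that
\begin{align}
F(x)=\Lambda x+f(x_1,\dots,x_{i-1}),\qquad f:Y_{i-1}\to X_i,
\label{tri}
\end{align}
with $f(O)=0$ and $Df(O)=0$, has a $C^{s+}$ linearization $\Phi$. Then
$\Phi^{-1}(Y_{i-1})$ is an invariant $C^{s+}$ graph over $Y_{i-1}$, and its
$X_i$-component $h$ solves $T_{\Lambda_i}h=f$.

Let (\ref{res}) be an $s$-essential resonance with multi-index $\gamma$ and
$|\mu|=e^{-a_i}$. Then $\gamma_j=0$ for $j\ge i$. Choose an $X_i$-valued
$f\in\Pol_\gamma$ outside $T_{\Lambda_i}\Pol_\gamma$, and suppose that
$T_{\Lambda_i}h=f$ has a $C^{s+}$ solution. For $j=i-1,\dots,1$ in turn, put
$x_j=0$ if $\gamma_j=0$, and apply Lemma \ref{lm-desc} with $k=\gamma_j$
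otherwise. This is allowed, because the rate at that stage is
$\gamma_1a_1+\cdots+\gamma_ja_j\le sa_j$. We end with a solution in
$\Pol_\gamma$, a contradiction. So the polynomial mapping (\ref{tri}) is not
$C^{s+}$ linearizable.

If $r<s$, take any $F$ which is $C^{r+}$ but not $C^s$ near $O$. It remains to
consider $s\le r<s+L(s)$. Choose a non-integer $\rho>r$ and an $s$-chain from
some $a_i$ with length greater than $\rho-s$. If $j_0<i$, then
$\rho<s+\ell_{i-1}(s,a_i)$, and Lemma \ref{lm-obs} with $M=\Lambda_i$ provides a
$C^\rho$ mapping (\ref{tri}) which is not $C^{s+}$ linearizable.

If $j_0\ge i$, then the chain has only one term, $i\ge2$, and
$\rho<s+(a_i-sa_1)/a_i$. Let $\varphi$ be given by Lemma \ref{lm-base} for $j=i$
and $M=\Lambda_i$, and put $F(x):=\Lambda x+\varphi(x_1,x_i)e$ with a unit
vector $e\in X_i$. If $h$ is the $X_i$-component of a $C^{s+}$ linearization,
then (\ref{conj}) gives
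\begin{align*}
T_{\Lambda_i}h(x)=h(\Lambda x)-h\big(\Lambda x+\varphi(x_1,x_i)e\big).
\end{align*}
Since $Dh(O)e=e$, the restriction of $h$ to $X_1\times X_i$ satisfies
(\ref{two}), which is impossible. \qquad$\Box$

Expansions are covered by passing to $F^{-1}$.

\begin{re}
{\rm
If $s\ge a_m/a_1$, then $L(s)=0$, in agreement with \cite{St57}. No resonance is
$1$-essential, and $L(1)=1-a_1/a_m$, which contains Hartman's theorem. If $m=2$,
then $L(s)=(1-sa_1/a_2)_+$, which gives the planar exponents of
\cite{ZZ11,ZZ14}. In general, a step passing through the height $t$ has size at
least $t/s$. Integrating $s/t$, we obtain
\begin{align*}
L(s)\le s\log\frac{a_m}{sa_1}\qquad\mbox{for }s\le a_m/a_1 .
\end{align*}
The theorem determines the critical exponents. It does not decide the endpoint
classes, where logarithmic factors already appear in the plane (\cite{TL}).
}
\end{re}

\begin{re}
{\rm
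The loss is a discontinuous function of the spectrum. Let $s=2$. For the rates
$1,10,100,119$, the longest chain steps from $119$ to $19$ and then uses the
rate $10$. So $N(2)=2+1+17/10=4.7$. For the rates $1,10,100,121$, the second
step is not allowed, because $21>2\cdot10$. So $N(2)=2+119/100=3.19$. In neither
case is there a $2$-essential resonance.
}
\end{re}

\begin{cor}
Let $d,k\ge2$ be integers and let $r:=(d-1)(k-1)+2$. Every $C^r$ contraction of
$\mathbb{R}^d$ with non-resonant linear part is $C^k$ linearizable. This is false
for every smaller real $r$.
\label{cor-dim}
\end{cor}

{\bf Proof}. For the first assertion we have to show that $L(k)<(d-2)(k-1)+1$. A
$k$-chain from $a_i$ with $j_0\ge i$ has length less than $1$. Any other chain
uses only the indices $2,\dots,m-1$, so at most $d-2$ different ones. An index
$j$ is first used at a height at most $ka_j$, and all heights are positive. So
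it contributes less than $k$ to the length, and at most $k-1$ unless it is the
last index. This gives the bound.

For the second assertion let $k-1<\tau<s<k$, with $\tau$ close to $k$. If $d=2$,
then $s+L(s)\to s+1$ as $a_1/a_2\to0$. If $d\ge3$, take $a_1<\cdots<a_{d-1}$ with
large consecutive ratios, and put
\begin{align*}
a_d:=\tau a_2+(k-1)(a_3+\cdots+a_{d-1}).
\end{align*}
Using each of the indices $d-1,\dots,3$ exactly $k-1$ times, and then the index
$2$, we get an $s$-chain from $a_d$ of length $(d-3)(k-1)+\tau-sa_1/a_2$. Hence
$s+L(s)$ can be made to exceed any number less than $(d-1)(k-1)+2$. The
inequalities (\ref{chain}) are strict for this chain, so we may perturb the
rates to remove all resonances. Since $C^k\subset C^{s+}$,
Theorem \ref{thm-main} gives the required examples. \qquad$\Box$

\section{Loss of smoothness for saddles}

Now let $\Lambda={\rm diag}(\Lambda_-,\Lambda_+)$, where $\Lambda_-$ and
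$\Lambda_+^{-1}$ are contractions. We call their rates {\it stable} and
{\it unstable} respectively. Let $c$ be the smaller of the largest stable rate
and the largest unstable rate. Let $\nu_-$ (respectively $\nu_+$) be the least
number of intervals $[t,2t]$ needed to cover the stable (respectively unstable)
rates not exceeding $c$, and put $\nu:=\nu_-+\nu_+$. Neither $\nu$ nor $N(s)$
changes when $\Lambda$ is replaced by $\Lambda^{-1}$.

\begin{thm}
For every non-resonant saddle $\Lambda$ there is a constant $C$ such that, for
all $s\ge1$,
\begin{align*}
\frac{\nu+2}{6}\,s-C\ \le\ N(s)\ \le\ (2\nu+2)\,s+C .
\end{align*}
\label{thm-saddle}
\end{thm}

{\bf Proof}. {\it Lower bound.} We may assume that $\nu_-\ge\nu/2$, and it
suffices to show that $N(s)\ge(\nu_-+1)s/3-C$ for large $s$. This is clear if
$\nu_-\le2$, since $N(s)\ge s$. Otherwise put $p:=\nu_--1\ge2$. Covering the
rates greedily from the top, we find stable rates $a_1<\cdots<a_{p+1}\le c$, each
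more than twice the preceding one. Let $X_1,\dots,X_{p+1}$ be their spectral
subspaces, and use the notation of Section 2 for this subfamily. Let $X_u$ be
the spectral subspace of the largest unstable rate $q\ge c$.

Consider $F=\Lambda+f(x,y)$, where $x\in Y_p$, $y\in X_u$, and $f$ is flat with
values in $X_{p+1}$. As for (\ref{tri}), a $C^{s+}$ linearization gives a
$C^{s+}$ solution of $h\circ\Lambda-\Lambda_{p+1}h=f$ near $O$ in
$Y_p\times X_u$. Let $k$ be the largest integer such that
\begin{align*}
b:=a_{p+1}+kq\le(s-k)a_p ,
\end{align*}
and put $\sigma:=s-k$. Then $\sigma=sq/(q+a_p)+O(1)$ and $b=\sigma a_p-O(1)$.

The Taylor coefficient of $h$ of degree $k$ in $y$ is a $C^{\sigma+}$ mapping on
$Y_p$. As in (\ref{red}), it solves an equation $T_Mh_k=g$ in which $M$ has rate
$b$. By (W2), every flat $C^{\rho-k}$ mapping $g$ arises in this way from a flat
$C^\rho$ mapping $f$. Lemma \ref{lm-obs} therefore gives
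$N(s)\ge s+\ell_p(\sigma,b)$.

Consider the chain which uses the index $j$ as long as the height lies in
$(\sigma a_{j-1},\sigma a_j]$. It uses this index $\sigma(1-a_{j-1}/a_j)+O(1)$
times. Hence
\begin{align}
N(s)\ge s\Big\{1+\frac q{q+a_p}\sum_{j=2}^p
\Big(1-\frac{a_{j-1}}{a_j}\Big)\Big\}-C .
\label{low}
\end{align}
Since $a_p<q/2$, the expression in braces is at least $1+(p-1)/3=(\nu_-+1)/3$.

{\it Upper bound.} We may now assume that $c$ is the largest stable rate. The
greedy coverings from the top divide the rates not exceeding $c$ into $\nu$
groups. Let $Z$ run over the corresponding invariant subspaces, and let $c_Z$ be
the largest rate on $Z$. All rates on $Z$ lie in $[c_Z/2,c_Z]$, and the sum of
the $c_Z$ over the stable $Z$ is at most $2c$. The unstable rates above $c$, if
there are any, define one more subspace $Z_*$. Let $A_Z$ be the one of
$\Lambda^{\pm1}|_Z$ which is a contraction.

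Choose non-integers $s_Z\in(s,s+1)$, and put $\beta_Z:=s_Zc_Z$ for $Z\ne Z_*$.
Choose $\beta_{Z_*}\in(w,w+1)$, where $w:=2c(s+1)+q$ and $q$ is the largest
unstable rate. We make these choices generically, so that no nontrivial
combination of the $\beta_Z$ with coefficients $0,\pm1$ is an integer
combination of rates.

For a Banach space $E$, let $\I_Z(E)$ be the space of $E$-valued mappings defined
as in Section 3, with $A_Z$, $s_Z$, $\beta_Z$ in place of $\Lambda$, $s$,
$\beta$. We give $\I_Z$ the weight $\beta_Z$, and $\Pol_\gamma$ the weight
$\gamma\cdot a$, formed with the rates of $A_Z$. Put
\begin{align*}
\B_Z(E):=\I_Z(E)\oplus\bigoplus_{\gamma\cdot a<\beta_Z}\Pol_\gamma(E).
\end{align*}
The sum is direct, because the listed polynomials decay more slowly than
$e^{-\beta_Zn}$ under composition with $A_Z^n$. All other $\Pol_\gamma(E)$ lie
in $\I_Z(E)$. So multiplication is bounded on $\B_Z$, by (I1).

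Let $r_Z=2s+O(1)$ be an integer which exceeds both $s_Z+1$ and the quotient of
$\beta_Z$ by the least rate on $Z$. Let $G$ be a $C^{r_Z}$ mapping of Banach
spaces. Here and below all derivatives are understood to be bounded on bounded
sets. Then $G_*:K\mapsto G\circ K$ is bounded on bounded subsets of $\B_Z$, with
a bound linear in the norm of $G$. Indeed, write $K=Q+R$ with $Q$ a polynomial
and $R\in\I_Z$. By (\ref{flat}), $G\circ Q$ is a polynomial plus an element of
$\I_Z$. By (I1),
\begin{align*}
G\circ K-G\circ Q=\int_0^1DG(Q+tR)\,dt\;R\ \in\ \I_Z .
\end{align*}
If $G$ is $C^{r_Z+2}$, then $G(y+z)-G(y)-DG(y)z=G_2(y,z)z^2$ with $G_2$ of class
$C^{r_Z}$. So $G_*$ is differentiable, with derivative given by $(DG)_*$. By
induction, $G_*$ is $C^i$ whenever $G$ is $C^{r_Z+2+i}$.

Let $\B$ be obtained by applying all the constructions $\B_Z$, one after another,
to $E=X$. Its elements are $C^{s+}$ mappings on a neighborhood of $O$ in $X$, and
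$\id\in\B$. If $f:=F-\Lambda$ is $C^r$ with
\begin{align*}
r:=1+\sum_Z(r_Z+2)\le(2\nu+2)s+C,
\end{align*}
then $f_*$ is $C^1$ on $\B$. After a dilation, its $C^1$ norm on a given ball is
as small as we wish. Let $S_-$ be composition with $\Lambda_-$ in the stable
variables, and $S_+$ composition with $\Lambda_+^{-1}$ in the unstable
variables. The mapping $\id+h$ conjugates $\Lambda$ to $F$ if
\begin{align}
Th:=S_-h-\Lambda S_+h=S_+f_*(\id+h).
\label{sad}
\end{align}

The space $\B$ is a finite direct sum of $T$-invariant pieces. A piece is
obtained by choosing one summand of each $\B_Z$ and one spectral subspace of
values, on which $\Lambda$ has some rate $b\ge-q$. Let $w_-$ be the sum of the
chosen weights over the stable $Z$, and let $w_+$ be $b$ plus the sum over the
unstable $Z$. On the piece, $S_-^n$ and $(\Lambda S_+)^n$ have norms at most
$e^{-w_-n+o(n)}$ and $e^{-w_+n+o(n)}$ respectively.

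Define $S_-^{(n)}$ as follows: in each stable $Z$, extend by (W1), or as a
polynomial, and compose with $A_Z^{-n}$. Then $S_-^{(0)}=\id$ and
$S_-S_-^{(n+1)}=S_-^{(n)}$. These operators commute with $\Lambda S_+$, and
$\|S_-^{(n)}\|\le e^{w_-n+o(n)}$ by (\ref{out}), whose proof holds for values in
a Banach space. If $w_+>w_-$, the series
\begin{align*}
\sum_{n\ge0}(\Lambda S_+)^nS_-^{(n+1)}
\end{align*}
therefore converges to a right inverse of $T$. This covers all pieces which
involve $\I_{Z_*}$, since for them $w_+>2c(s+1)\ge w_-$. If $w_+<w_-$, then
$\I_{Z_*}$ is not involved, and the same argument applies with the two sides
exchanged. By genericity, $w_+=w_-$ only on pieces consisting of polynomials.
There $T$ is invertible in degrees at least $2$, by non-resonance.

Thus $T$ is onto modulo affine mappings. As at the end of the proof of
Lemma \ref{lm-onto}, it maps $\B^0:=\{h\in\B:\ h(O)=0,\ Dh(O)=0\}$ onto itself.
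The right side ${\cal N}(h)$ of (\ref{sad}) maps $\B^0$ into itself and is $C^1$
small on the unit ball. Put $h_0:=0$. By the open mapping theorem, choose
successively $h_{n+1}\in\B^0$ with $Th_{n+1}={\cal N}(h_n)$ and
$\|h_{n+1}-h_n\|\le C\|{\cal N}(h_n)-Th_n\|$. This sequence converges
geometrically to a solution of (\ref{sad}). \qquad$\Box$

\begin{re}
{\rm
If $\varrho_-$ and $\varrho_+$ denote the ratios of the largest to the smallest
stable and unstable rates, then $\nu\le2+\log_2(\varrho_-\varrho_+)$. So the
linear dependence on $\varrho_\pm$ in the estimates of \cite{Be,Se,BK} can be
replaced by a logarithmic one, and in general by nothing smaller. Moreover,
taking $p=d-2$ and widely separated rates in (\ref{low}), we obtain for each
$\varepsilon>0$ a non-resonant saddle of $\mathbb{R}^d$ with
$N(s)\ge(d-2-\varepsilon)s$ for all large $s$. The exact value of $N(s)$ for
general saddles with $d\ge3$ is not determined here.
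}
\end{re}

\end{document}
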